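# Affine semimartingales by linear regression: a short proof of the characterization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller-Ressel, Schmidt and Wardenga showed, without assuming stochastic continuity, that a quasi-regular affine semimartingale has affine characteristics and that its exponents solve measure Riccati equations. Their proof constructs the parameters locally from $d+1$ independent copies of the process and then glues the pieces. We define the parameters by one global formula, the least-squares regression of the characteristics on the state. The Riccati equations then follow by taking an expectation in Itô's formula. We also show by examples that two details of the printed statement are false, and we prove them in corrected form.

## 1. The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfy the usual conditions, and let $D\subset\mathbb R^d$ be a closed convex cone of full dimension. Put $\langle u,x\rangle=\sum_i u_ix_i$ and
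$$\mathcal U=\{u\in\mathbb C^d:\langle \operatorname{Re}u,x\rangle\le0\text{ for all }x\in D\}.$$
Let $X$ be a càdlàg $D$-valued semimartingale, with $X_{0-}=X_0$. Write $Y_t=(1,X_t)$, with coordinates indexed by $0,\dots,d$. The hypotheses are exactly those of [1, Theorem 3.2].

**(H1) Affine property.** There are deterministic $\Psi_s(t,u)=(\phi_s(t,u),\psi_s(t,u))\in\mathbb C\times\mathbb C^d$, continuous in $u\in\mathcal U$ and zero at $u=0$, such that
$$E[e^{\langle u,X_t\rangle}\mid\mathcal F_s]=\exp\langle\Psi_s(t,u),Y_s\rangle,\qquad 0\le s\le t,\ u\in\mathcal U .$$

**(H2) Support condition.** For every $t>0$, the convex hull of $\operatorname{supp}X_t$ is $D$.

**(H3) Quasi-regularity.** The function $\Psi_s(t,u)$ is càdlàg and of finite variation in $s\in[0,t]$, and càdlàg in $t\in[s,\infty)$. For $0<s\le t$, $\Psi_{s-}(t,u)$ is continuous in $u$.

Let $(B,C,\nu)$ be the characteristics of $X$ for a truncation function $h$. A superscript $c$ on a function of finite variation denotes its continuous part. We write $\nu^c$ for the restriction of $\nu$ to the times at which $\nu(\{t\}\times\mathbb R^d)=0$.

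A *triplet* $\theta=(b,c,K)$ consists of a real vector, a real symmetric matrix, and a difference of two Lévy measures on $\mathbb R^d\setminus\{0\}$. Its exponent is
$$L(\theta,u)=\langle b,u\rangle+\tfrac12\langle u,cu\rangle+\int f_u(x)\,K(dx),\qquad f_u(x)=e^{\langle u,x\rangle}-1-\langle u,h(x)\rangle .$$
Finally, let
$$S=\{t\ge0: X_{t-}\text{ lies a.s. in some fixed affine hyperplane}\}.$$
By (H2), every $t>0$ in $S$ is a fixed time of discontinuity of $X$. So $S$ is countable.

**Theorem.** *Assume (H1)–(H3). There exist the following deterministic objects:*

- *a nondecreasing càdlàg function $A$, with set of jump times $J$;*
- *a function $\gamma:\mathbb R_+\times\mathcal U\to\mathbb C^{1+d}$ that vanishes for $t\notin J$;*
- *Borel families of triplets $p_i(t)=(\beta_i(t),\alpha_i(t),\mu_i(t,\cdot))$, $i=0,\dots,d$, whose exponents converge absolutely on $\mathcal U$.*

*With $p(t,x)=p_0(t)+\sum_{i=1}^d x^ip_i(t)$ and $\mathcal R(t,u)=(L(p_i(t),u))_{i=0,\dots,d}$, they have these properties.*

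**(a)** *Almost surely, $(dB^c_t,\,dC_t,\,\nu^c(dt,\cdot))=p(t,X_{t-})\,dA^c_t$.*

**(b)** *Almost surely, for all $t>0$ and $u\in\mathcal U$,*
$$\int_{\mathbb R^d}(e^{\langle u,x\rangle}-1)\,\nu(\{t\},dx)=\exp\langle\gamma(t,u),Y_{t-}\rangle-1 .$$

**(c)** *For all $T>0$ and $u\in\mathcal U$, the function $\Psi_t=\Psi_t(T,u)$ is absolutely continuous with respect to $A$ on $[0,T]$, and*
$$d\Psi^c_t=-\mathcal R(t,\psi_t)\,dA^c_t,\qquad \Delta\Psi_t=-\gamma(t,\psi_t),\qquad \Psi_T=(0,u).$$

**(d)** *The functions $|\beta_i(t)|+|\alpha_i(t)|+\int(1\wedge|x|^2)\,|\mu_i|(t,dx)$ are $A^c$-integrable on a neighbourhood of every $t\in[0,\infty)\setminus S$, and on a right neighbourhood of every $t>0$.*

**(e)** *The measures $\mu_i(t,\cdot)$ are carried by $D\setminus\{0\}$.*

This is Theorem 3.2 of [1], in which $\mathcal R$ is written $(F,R)$, with two necessary corrections.

1. In [1] the parameters are claimed to be locally integrable everywhere. This follows from (d) when $S=\emptyset$. In general it is **false** at points of $S$, whatever parameters are chosen (Examples 1 and 2).
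2. In [1] the jumps at fixed times are integrated over $D$. They must be integrated over $\mathbb R^d$, both in (b) and in the definition of $\nu^c$ (Example 3).

Every other assertion is proved as stated there.

## 2. Previous work and what is new

Duffie, Filipović and Schachermayer [2] characterized regular time-homogeneous affine processes, and Filipović [3] treated the time-inhomogeneous case. Automatic regularity in the homogeneous case, on general state spaces, was proved in [4] and [5]. Waldenberger [6] obtained Riccati integral equations for stochastically continuous affine Markov semimartingales. A path-dependent theory for continuous processes appears in [7].

The only proof I know that allows fixed times of discontinuity is the one in [1]. Like [5], it uses $d+1$ copies of the process. It proceeds as follows:

1. A stopping argument makes the matrix of independent copies invertible on a short interval, with positive probability.
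2. Local parameters are read off from one sample point.
3. A countable cover by such intervals and a common clock are chosen.
4. The local parameters are shown to agree on overlaps.
5. The characteristics are identified after a Lebesgue decomposition of their random clock.

**The new idea is to replace the random matrix by the deterministic Gram matrix $G_t=E_Q[Y_tY_t^\top]$.** Here $Q\sim P$ serves only to make expectations finite. This matrix is invertible at every $t>0$, so a single formula, (6) below, replaces items 1–4. The identification of the characteristics is then one application of Lévy–Khintchine uniqueness. The same formula gives (d).

Three ingredients are taken from [1] and reproved here: the flow identity, the use of Itô's formula on the martingale in (H1), and the limit $T\downarrow t$. No result about affine processes is quoted.

Section 3 proves (a)–(d) and replaces the whole proof in [1], including its preliminary lemmas. Assertion (e) is built into the definition of the parameters in [1], but is not addressed in the proof there. We prove it separately in Section 4.

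## 3. Proof of (a)–(d)

Besides Itô's formula and the disintegration of measures, we use three standard facts from [8].

**(F1)** There are a predictable nondecreasing càdlàg process $\Lambda$ with $\Lambda_0=0$, and a predictable triplet $\theta_t=(b_t,c_t,K_t)$ with $K_t\ge0$, such that $(dB_t,dC_t,\nu(dt,\cdot))=\theta_t\,d\Lambda_t$ [8, II.2.9].

**(F2)** Let $W$ be predictable with $W(t,0)=0$. If $\int|W|\,d\nu$ is a.s. finite on bounded time intervals, then $\sum_{s\le\cdot}W(s,\Delta X_s)-\int_0^\cdot\!\int W\,d\nu$ is a local martingale. If $W$ is bounded, then $\int W(t,x)\,\nu(\{t\},dx)=E[W(t,\Delta X_t)\mid\mathcal F_{t-}]$. A predictable local martingale of finite variation is constant. See [8, I.3.10, I.3.16, II.1.8, II.1.11].

**(F3)** If $L(\theta,\cdot)=0$ on $i\mathbb R^d$, then $\theta=0$. This is uniqueness in the Lévy–Khintchine formula [8, II.2.44], after moving the negative parts of $c$ and $K$ to the other side.

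To keep track of integrability, put, for integers $n\ge1$,
$$w_n(x)=(1\wedge|x|^2)+\sup_{u\in\mathcal U,\,|u|\le n}|f_u(x)|,\qquad \|\theta\|_n=|b|+|c|+\int w_n\,d|K| .$$
These norms increase with $n$. Let $\mathcal T$ be the vector space of triplets for which all of them are finite. For $\theta\in\mathcal T$, the function $L(\theta,\cdot)$ is continuous on $\mathcal U$ by dominated convergence, and $|L(\theta,u)|\le n^2\|\theta\|_n$ for $|u|\le n$.

Like the jump measure of $X$, its compensator $\nu$ is carried by the predictable set $\{X_{t-}+x\in D\}$. On this set $|e^{\langle u,x\rangle}|\le e^{|u||X_{t-}|}$ for $u\in\mathcal U$, so $w_n(x)\le \mathrm{const}_n\, e^{n|X_{t-}|}(1\wedge|x|^2)$. Hence
$$\int_0^n\|\theta_t\|_n\,d\Lambda_t<\infty\quad\text{a.s., for every }n. \tag{1}$$
After a change on a null set, we may assume that $\theta_t\in\mathcal T$ always.

### Step 1. The flow and its jumps

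We first record a cancellation rule.

> Let $t>0$, and let $g_1,g_2:\mathcal U\to\mathbb C^{1+d}$ be continuous and zero at $0$. If $\exp\langle g_1(u),Y_t\rangle=\exp\langle g_2(u),Y_t\rangle$ a.s. for each $u$, then $g_1=g_2$.

Indeed, fix $x\in\operatorname{supp}X_t$. The continuous function $\langle g_1-g_2,(1,x)\rangle$ maps the connected set $\mathcal U$ into $2\pi i\mathbb Z$ and vanishes at $0$, so it is zero. By (H2), these vectors $(1,x)$ span $\mathbb R^{1+d}$.

The rule gives $\Psi_T(T,u)=(0,u)$ for $T>0$.

Let $0<t\le T$. The conditional expectation in (H1) has modulus at most $1$. Thus $\operatorname{Re}\langle\Psi_t(T,u),(1,x)\rangle\le0$ on $\operatorname{supp}X_t$, and hence on $D$. Since $D$ is a cone, $\psi_t(T,u)\in\mathcal U$. The tower property and the cancellation rule now give
$$\Psi_s(T,u)-\Psi_t(T,u)=\Psi_s(t,v)-(0,v),\qquad v=\psi_t(T,u),\quad 0<s\le t\le T. \tag{2}$$

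Define $\gamma(0,\cdot)=0$ and
$$\gamma(t,u)=\Psi_{t-}(t,u)-(0,u),\qquad t>0 .$$
Letting $s\uparrow t$ in (2) gives the jump equation in (c). Letting $s\uparrow t$ in (H1) gives, by martingale convergence,
$$E[e^{\langle u,X_t\rangle}\mid\mathcal F_{t-}]=e^{\langle u,X_{t-}\rangle}\exp\langle\gamma(t,u),Y_{t-}\rangle. \tag{3}$$

### Step 2. The parameters

By (1), the random variables
$$\xi_n=\sup_{t\le n}|Y_t|^2\,\Big(1+\int_0^n(1+\|\theta_t\|_n)\,d\Lambda_t\Big)$$
are finite. By a standard device, some probability $Q\sim P$ makes them all integrable. Choose $m_n>0$ with $P(\xi_n>m_n)\le2^{-n}$. Then $\xi=\sup_n\xi_n/m_n$ is finite by Borel–Cantelli, and we take $dQ/dP$ proportional to $1/(1+\xi)$. Martingales and characteristics always refer to $P$.

Put
$$A_t=E_Q[\Lambda_t],\qquad G_t=E_Q[Y_tY_t^\top].$$
By (H2), $G_t$ is positive definite for every $t>0$.

Let $J$ be the set of jump times of $A$, and let $H$ be the indicator function of $(0,\infty)\setminus J$. Thus $dA^c=H\,dA$. If $t>0$ and $t\notin J$, then $\Delta\Lambda_t=0$ a.s., so $X_t=X_{t-}$ a.s. by (F1) and (F2). Then (3) and the cancellation rule give $\gamma(t,\cdot)=0$. In particular, $\Psi_\cdot(T,u)$ jumps only on $J$.

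For $j=0,\dots,d$, define deterministic triplets $\eta_j(t)$ by
$$\eta_j(t)\,dA_t=E_Q\big[Y^j_t\,\theta_t\,d\Lambda_t\big]. \tag{4}$$
This is possible because every $A$-null set is a.s. $\Lambda$-null. The first two components of $\eta_j$ are Radon–Nikodym derivatives. For the third, disintegrate with respect to $dA$ the two measures $(1\wedge|x|^2)\,E_Q[(Y_t^j)^\pm\,\nu(dt,dx)]$, which are finite on $[0,n]\times\mathbb R^d$. Then divide by $1\wedge|x|^2$ and subtract. We have
$$\int_0^n\|\eta_j(t)\|_n\,dA_t\le E_Q[\xi_n]<\infty, \tag{5}$$
so we may take $\eta_j(t)\in\mathcal T$ for all $t$.

The parameters are the regression coefficients
$$\boxed{\,p_i(t)=\sum_{j=0}^d(G_t^{-1})_{ij}\,\eta_j(t)\,}\qquad(t>0), \tag{6}$$
with $p_i(0)=0$.

By dominated convergence, $G$ is càdlàg and $G_{t-}=E_Q[Y_{t-}Y_{t-}^\top]$. This matrix is invertible exactly when $t\notin S$. So $G^{-1}$ is bounded near each $t\notin S$, and on a right neighbourhood of each $t>0$. Together with (5), this proves **(d)**.

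### Step 3. Itô's formula

Fix $T>0$ and $u\in\mathcal U$. On $[0,T]$, write $\Psi_t=\Psi_t(T,u)$ and $Z_t=\langle\Psi_t,Y_t\rangle$. Integration by parts gives
$$dZ=\langle Y,d\Psi\rangle+\langle\psi_-,dX\rangle .$$
By (H1), $e^Z$ is a martingale. Hence $\int He^{-Z_-}\,d(e^Z)$ is a local martingale. By Itô's formula it equals
$$\int H\,dZ+\tfrac12\int H\langle\psi,dC\,\psi\rangle+\sum H\,(e^{\Delta Z}-1-\Delta Z).$$

Off $J$ we have $\psi_-=\psi$ and $\Delta Z=\langle\psi,\Delta X\rangle$. Also $H\,d\Psi=d\Psi^c$. By the definition of $B$, the process $X-X_0-B-\sum(\Delta X-h(\Delta X))$ is a local martingale. Substituting these facts shows that
$$\int\langle Y,d\Psi^c\rangle+\int H\big(\langle\psi,dB\rangle+\tfrac12\langle\psi,dC\,\psi\rangle\big)+\sum H\,f_\psi(\Delta X)$$
is a local martingale.

Since $\psi$ is bounded and $\mathcal U$-valued, (1) and (F2) allow us to replace the sum by its compensator. The result is a predictable local martingale of finite variation, so it vanishes. Thus, almost surely,
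$$\langle Y_t,d\Psi^c_t\rangle=-L(\theta_t,\psi_t)\,H_t\,d\Lambda_t\qquad\text{on }(0,T]. \tag{7}$$

### Step 4. The Riccati equations

Multiply (7) by the vector $Y_t$, integrate over a Borel subset of $(0,T]$, and apply $E_Q$. Fubini's theorem applies because $E_Q[\xi_n]<\infty$ for $n\ge T\vee\sup_t|\psi_t|$. Since $L$ is linear in the triplet and $\Psi$ is deterministic, (4) and (6) give
$$G_t\,d\Psi_t^c=-\big(L(\eta_j(t),\psi_t)\big)_{j}\,dA^c_t=-G_t\,\mathcal R(t,\psi_t)\,dA^c_t .$$
Take densities with respect to $|d\Psi^c|+dA^c$ and cancel the invertible matrix $G_t$. This yields
$$d\Psi^c_t=-\mathcal R(t,\psi_t)\,dA^c_t . \tag{8}$$
As $\Psi$ jumps only on $J$, it is absolutely continuous with respect to $A$. This completes **(c)**.

### Step 5. The characteristics

Substituting (8) into (7) gives, almost surely,
$$L\big(\theta_t,\psi_t(T,u)\big)\,H_t\,d\Lambda_t=L\big(p(t,X_t),\psi_t(T,u)\big)\,dA_t^c\qquad\text{on }(0,T].$$
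Fix $\omega$ outside a null set, so that this holds for all rational $T>0$ and all $u\in i\mathbb Q^d$. Put $d\rho=d\Lambda(\omega)+dA^c$, and write $H\,d\Lambda=a\,d\rho$ and $dA^c=a'\,d\rho$. Consider the residual
$$\delta_t=a_t\theta_t-a_t'\,p(t,X_t)\in\mathcal T .$$
For $\rho$-a.e. $t>0$, we have $L(\delta_t,\psi_t(T,u))=0$ for all rational $T>t$ and all $u\in i\mathbb Q^d$.

Let $T\downarrow t$. By (H3), $\psi_t(T,u)\to\psi_t(t,u)=u$. By continuity, $L(\delta_t,\cdot)$ vanishes on $i\mathbb Q^d$, and then on $i\mathbb R^d$. So $\delta_t=0$ by (F3). That is,
$$H_t\,\theta_t\,d\Lambda_t=p(t,X_t)\,dA_t^c . \tag{9}$$

The right side charges no single time. Hence $B$ has no jumps off $J$, and $\nu(\{t\},\cdot)=0$ for all $t\notin J$. Since $J$ is countable, the left side of (9) is therefore exactly $(dB^c_t,dC_t,\nu^c(dt,\cdot))$. Finally, $X_t=X_{t-}$ for $A^c$-a.e. $t$. This proves **(a)**.

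For $t\notin J$, both sides of (b) have now been shown to vanish. For fixed $t\in J$ and $u\in\mathcal U$, apply (F2) to the bounded function
$$W(t,x)=e^{\langle u,X_{t-}\rangle}(e^{\langle u,x\rangle}-1)\,1_D(X_{t-}+x).$$
Together with (3), this gives the identity in (b) almost surely. The set $J$ is countable and both sides are continuous in $u$, so one null set serves for all $t$ and $u$. This proves **(b)**. ∎

## 4. Proof of (e)

The idea is that the transform in (H1) has no zeros. This forces polynomial growth of the exponent, whereas a jump outside $D$ would force exponential growth.

We use three classical results.

- **Herglotz representation** [9, Ch. 7]. If $g\ge0$ is harmonic on $\{\operatorname{Re}z>0\}$, then $g(\lambda)=a\lambda+\int_{\mathbb R}\lambda(\lambda^2+y^2)^{-1}\sigma(dy)$ for $\lambda>0$, where $a\ge0$ and $\sigma$ is a positive measure.
- **Convergence of convex functions** [10, Thm. 10.8]. If finite convex functions on a relatively open convex set converge to finite limits on a dense subset, they converge everywhere on the set to a finite convex, hence continuous, function.
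- **Lebesgue differentiation.** If $f\in L^1(dA)$, then $(A_t-A_s)^{-1}\int_{(s,t]}f\,dA\to f(t)$ as $s\uparrow t$, for $A$-a.e. $t$.

Let $V=\mathcal U\cap\mathbb R^d$, let $V^\circ$ be its relative interior, and let $V_0\subset V^\circ$ be countable and dense. By the bipolar theorem,
$$D=\{y:\langle v,y\rangle\le0\text{ for all }v\in V_0\}.$$
The cancellation rule, applied to $\Psi_s(t,u)$ and $\overline{\Psi_s(t,\bar u)}$, shows that $\Psi_s(t,\cdot)$ is real on $V$ for $s>0$.

**Two convexity properties.** For $0<s<t$ and $x\in D$, put $k(u)=\operatorname{Re}\langle\Psi_s(t,u),(1,x)\rangle$. We claim:

$(*)$ The function $k$ is convex on $V$. For each $v\in V$, $k(\lambda v)/\lambda$ is a concave function of $\lambda^2$, $\lambda>0$.

For almost every $x$ under the law of $X_s$, the function $\exp\langle\Psi_s(t,\cdot),(1,x)\rangle$ is the Fourier–Laplace transform of the law of $X_t$ given $X_s=x$. (Check this on a countable dense subset of $\mathcal U$ and use continuity.) For such $x$, convexity is Hölder's inequality. Moreover, on $\{\operatorname{Re}z>0\}$ the function $k(zv)$ is the log-modulus of a zero-free holomorphic function bounded by $1$. Herglotz's representation gives
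$$k(\lambda v)/\lambda=-a-\int(\lambda^2+y^2)^{-1}\sigma(dy),$$
which is concave in $\lambda^2$. The set of $x$ satisfying $(*)$ is closed and convex, so it contains $D$ by (H2).

**Passage to the exponent.** Whenever $A_s<A_t$, the function
$$k_s(v)=\frac{\langle\Psi_s(t,v)-(0,v),(1,x)\rangle}{A_t-A_s}$$
also satisfies $(*)$. By (2), (c) and Lebesgue differentiation, the following holds for all $t$ outside one $A^c$-null set and all $x\in D$. As $s\uparrow t$,
$$k_s(v)\to L(p(t,x),v)$$
at every point $v=\psi_t(T,u)$ with $u\in V_0$ and $T>t$ rational. These points are dense in $V$ by (H3). Since $L(p(t,x),\cdot)$ is continuous, the convergence holds on all of $V^\circ$.

It follows that $L(p(t,x),\lambda v)/\lambda$ is concave in $\lambda^2$ for $v\in V^\circ$. A concave function lies below an affine one, so
$$L(p(t,x),\lambda v)\le O(\lambda^3)\qquad(\lambda\to\infty). \tag{10}$$

**Conclusion.** By (9), almost surely and for $A^c$-a.e. $t$, the measure component $K$ of $p(t,X_t)$ is nonnegative. For real $v$ we have $f_{\lambda v}\ge0$ on a fixed neighbourhood of $0$, and $K$ is finite away from $0$. Hence, for $v\in V_0$ and $\varepsilon>0$,
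$$L(p(t,X_t),\lambda v)\ge e^{\lambda\varepsilon}K\{y:\langle v,y\rangle>\varepsilon\}-O(\lambda^2).$$
Comparing with (10) shows that $K$ is carried by $D$.

Thus $H\,d\nu$ is a.s. carried by $\mathbb R_+\times D$. By (4) and (6), each $\mu_i(t,\cdot)$ is carried by $D$ for $A^c$-a.e. $t$. Set $p_i(t)=0$ at the remaining times, which does not affect (a)–(d). ∎

## 5. The two corrections are necessary

In Examples 1 and 2, $D=\mathbb R$, $W$ is a Brownian motion, and $X_t$ is a nondegenerate Gaussian variable for each $t>0$. Given $\mathcal F_s$, it has mean $m(s,t)X_s$ and variance $q(s,t)$. So (H1) and (H2) hold with $\psi=mu$ and $\phi=qu^2/2$. Condition (H3) can be read off from the formulas for $m$ and $q$.

In both examples $dB^c_t=-g(t)X_t\,dt$ for a deterministic function $g$. Then *every* parameter set satisfying (a) has
$$\beta_1(t)\,dA_t^c=-g(t)\,dt .$$
To see this, take densities in (a) with respect to $dt+dA^c_t$. By Fubini, for almost every $t$ two affine functions of $X_t$ agree almost surely, so their slopes agree.

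**Example 1 (integrability fails at a positive time).** Let $N$ be a standard normal variable, independent of $W$ and revealed at time $1$. Run a Brownian bridge and then restart it:
$$X_t=(1-t)\int_0^t\frac{dW_r}{1-r}\quad(t<1),\qquad X_t=N+W_t-W_1\quad(t\ge1).$$
Then
$$X_t=W_t-\int_0^{t\wedge1}\frac{X_r}{1-r}\,dr+N1_{\{t\ge1\}}.$$
The integral converges absolutely because $E|X_r|\le\sqrt{1-r}$ for $r<1$. So $X$ is a semimartingale. We have
$$(m,q)=\begin{cases}\left(\dfrac{1-t}{1-s},\ \dfrac{(t-s)(1-t)}{1-s}\right),& s\le t<1,\\[2mm] (0,\ t),& s<1\le t,\\ (1,\ t-s),&1\le s\le t.\end{cases}$$
All the hypotheses hold. But $g(t)=1/(1-t)$ on $(0,1)$, so $\beta_1$ is not $A^c$-integrable near $1$. Here $X_{1-}=0$, so $1\in S$. None of the intervals supplied by [1, Lemma 3.7] contains the point $1$, so the covering argument in [1] fails for this process.

**Example 2 (integrability fails at time zero).** Let $X_0=0$ and
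$$X_t=\frac1t\int_0^tr\,dW_r=W_t-\int_0^t\frac{X_r}{r}\,dr .$$
The last integral converges absolutely because $E|X_r|\le\sqrt r$. Take $m=s/t$ and $q=(t^3-s^3)/(3t^2)$ for $t>0$. Take $m(0,0)=q(0,0)=0$, which (H1) permits because $X_0=0$. All the hypotheses hold. But $g(t)=1/t$, so $\beta_1$ is not $A^c$-integrable near $0\in S$.

**Example 3 (a jump at a fixed time need not lie in $D$).** Let $D=\mathbb R_+$ and let $X_0$ be exponentially distributed. Put $X_t=X_0$ for $t<1$ and $X_t=X_0/2$ for $t\ge1$. The hypotheses hold with $\phi=0$, with $\psi_s(t,u)=u/2$ for $s<1\le t$, and with $\psi_s(t,u)=u$ otherwise.

The jump equation forces $\gamma(1,u)=(0,-u/2)$, so the right side of (b) at $t=1$ is $e^{-uX_0/2}-1$. But $\nu(\{1\},\cdot)$ is the point mass at $-X_0/2$, so the integral over $D$ alone is zero.
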